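\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\mCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\spinc}{\mathfrak s}
\newcommand{\Fmix}[1]{F^{\mathrm{mix}}_{#1}}
\newcommand{\Orb}{\mathcal O}

\title[Mixed invariants in both orientations]
{Simply connected four-manifolds with lens space boundary and
mixed invariants in both orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

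\begin{abstract}
We construct simply connected four-manifolds, bounded by connected sums of
lens spaces, whose Ozsv\'ath--Szab\'o mixed invariants are non-zero for both
orientations. This answers the orbifold version of an old question about
reversing orientation; the version for closed manifolds is not settled here.
Some of the examples contain no homologically essential PL sphere, and so
cannot be built without one-handles. The main tool is an operation which
glues together two singular points of an elliptic orbifold. It can kill the
fundamental group, yet it only blows down the resolution, whichever
orientation is used.
\end{abstract}

\maketitle

\section{Introduction}

Sections~\ref{sec:Prelim} and~\ref{sec:Orbifolds} of this paper set up a
family of four-dimensional orbifolds, each of which carries two symplectic
forms of opposite orientations. In Section~\ref{sec:Gluing} we introduce an
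operation on their singular points which is harmless for the mixed invariants
of both orientations. In Section~\ref{sec:PiOne} we show that a single
application of it kills the fundamental group. The consequences, which we now
describe, are drawn in Section~\ref{sec:Properties}.

\subsection{Reversing the orientation}

In~\cite{OS}, Ozsv\'ath and Szab\'o attach an invariant $\Phi_X$ to each
closed, oriented, smooth four-manifold $X$ with $b_2^+(X)>1$. If also
$b_2^-(X)>1$, there is a second invariant $\Phi_{-X}$. Both can be non-zero:
a product of two surfaces of positive genus is symplectic for either
orientation, and so is any manifold with a symplectic pair~\cite{BaKo}. But
the examples of this kind known to us have infinite fundamental group.

\begin{question}
\label{question}
Is there a closed, simply connected four-manifold $X$ with $b_2^\pm(X)>1$ for
which $\Phi_X$ and $\Phi_{-X}$ are both non-zero?
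\end{question}

For the Donaldson and Seiberg--Witten invariants, this question has been
studied since the 1990s; see~\cite{KotOne}, \cite{Leung}, \cite{KotTwo},
\cite{Draghici} and~\cite{Yasui}. The results there are vanishing theorems,
under additional hypotheses. Simply connected symplectic manifolds of signature
zero are now available with very small Betti numbers~\cite{BaySmall}, but
their construction controls one orientation only.

The invariant $\Phi$ is a special case of a relative one. If $W$ is compact
with connected boundary $Y$, and $b_2^+(W)>1$, then deleting a ball from $W$
gives a cobordism, with mixed invariants
$$\Fmix{W,\spinc}\colon HF^-(S^3)\longrightarrow HF^+(Y,\spinc|Y).$$
Suppose that $Y$ is a connected sum of lens spaces. Then
$HF_{\mathrm{red}}(Y)=0$, and each group $HF^+(Y,\spinc|Y)$ is a shifted copy
of $HF^+(S^3)$. Thus the boundary contributes no Floer homology beyond that of
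the three-sphere, and $\Fmix{W,\spinc}$ is a numerical invariant of the same
kind as $\Phi$. In this setting the answer is yes.

\begin{theorem}
\label{intro:Main}
For each integer $m\geq 3$ there is a compact, simply connected, oriented,
smooth four-manifold $W_m$ with the following properties.
\begin{enumerate}
\item The boundary of $W_m$ is a connected sum of lens spaces, and
$b_2^+(W_m)=b_2^-(W_m)=2m-1$.
\item Each of $W_m$ and $-W_m$ has an orientation-preserving embedding, with
negative-definite complement, in a closed, simply connected, symplectic
four-manifold.
\item There are $\SpinC$ structures $\spinc_+$ and $\spinc_-$ with
$$\Fmix{W_m,\spinc_+}\neq 0
\qquad\text{and}\qquad \Fmix{-W_m,\spinc_-}\neq 0.$$
\end{enumerate}
\end{theorem}

The manifold $W_m$ is the complement of a neighborhood of a tree joining the
singular points of a closed orbifold. That orbifold has isolated cyclic
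singularities and trivial \emph{orbifold} fundamental group. So
Theorem~\ref{intro:Main} answers Question~\ref{question} for orbifolds. It
also shows that any proof of a negative answer for manifolds would have to
use a property of $S^3$ which lens spaces do not share.

We should say plainly that this falls short of the question as posed. We have
not been able to remove the boundary (see Remark~\ref{rmk:Closed}), and the
paper has no bearing on the conjectured equality of $\Phi$ with the
Seiberg--Witten invariant \cite[Conjecture~1.2]{OS}.

\subsection{Spheres and handles}

Yasui~\cite{Yasui} discovered that Question~\ref{question} is tied to the
problem of eliminating one-handles from a simply connected four-manifold
\cite[Problem~4.18]{Kirby}. His argument applies to our examples. Recall that
a \emph{knot trace} is a four-ball with one two-handle attached. The regular
neighborhood of a PL embedded sphere is a knot trace.

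\begin{theorem}
\label{intro:Handles}
If $m\geq 4$ is even, then every smooth embedding of a knot trace in $W_m$
induces the zero map on $H_2$. In particular, no non-zero class in
$H_2(W_m;\Z)$ is represented by a PL embedded sphere, and every handle
decomposition of $W_m$ has one-handles.
\end{theorem}

Simply connected four-manifolds with boundary which need one-handles go back to
Casson (see the remarks to~\cite[Problem~4.18]{Kirby}). His examples are
contractible, and are detected by representations of the fundamental group of
the boundary. Here the obstruction comes from the interior.

Many simply connected algebraic surfaces become standard after a connected
sum with one copy of $\CP$ (compare~\cite{MM}). For $W_m$, no number of
projective planes of a single orientation has this effect.

\begin{theorem}
\label{intro:Stabilize}
For all $m\geq 3$ and $k\geq 0$, neither $W_m\# k\CP$ nor $W_m\# k\mCP$ has
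$S^2\times S^2$ as a connected summand.
\end{theorem}

\subsection{The construction}

We begin with a flat torus bundle over a hyperbolic two-orbifold, and perform
Luttinger surgeries along tori which are Lagrangian for two symplectic forms
at once. Simplifying fundamental groups by such surgeries is a well-known
method; compare~\cite{FPS} and~\cite{BK}. For products of surfaces it tends to
produce manifolds which are still aspherical~\cite{BayFake}, so an additional
source of relations is needed.

This comes from Kodaira's fibers of types $II$ and $II^*$. In the orbifold,
each has a singular point of order three, and the two links are mirror images.
We glue the links together, and surger the loop which this creates. The
operation is a relative of the rational blow-down of Fintushel and
Stern~\cite{FS}. On the fundamental group, it identifies two elements of order
three. On the resolution, it turns out to be an ordinary triple blow-down.
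Reversing the orientation exchanges the two fibers, so the last statement is
true for both orientations. As far as we know, this observation is new.

\section{Preliminaries on mixed invariants and symplectic surgeries}
\label{sec:Prelim}

Manifolds are smooth and oriented, and $-X$ denotes $X$ with the opposite
orientation. Floer homology is taken with coefficients in $\Z/2\Z$. For the
naturality of the groups and of the cobordism maps with these coefficients,
see also~\cite{JTZ} and~\cite{Zemke}.

\subsection{Mixed invariants}

We use two theorems of Ozsv\'ath and Szab\'o.

\begin{theorem}[{\cite[Theorem~1.1]{OSsymp}}]
\label{thm:Symplectic}
If $X$ is a closed symplectic four-manifold with $b_2^+(X)>1$, then
$\Phi_{X,\mathfrak k}\neq 0$ for the canonical $\SpinC$ structure
$\mathfrak k$.
\end{theorem}

\begin{theorem}[{\cite[Theorems~1.3 and~10.1]{OS}}]
\label{thm:Vanish}
If a rational homology sphere $Y$ with $HF_{\mathrm{red}}(Y)=0$ divides the
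closed manifold $X$ into two pieces with $b_2^+>0$, then $\Phi_X=0$.
\end{theorem}

Non-vanishing passes from a closed manifold to a piece of it.

\begin{lemma}
\label{lemma:Restrict}
Let $X=W\cup_Y N$ be closed and simply connected, where $Y$ is a rational
homology sphere and $b_2^+(W)>1$. If $\Phi_{X,\spinc}\neq 0$, then
$\Fmix{W,\spinc|W}\neq 0$.
\end{lemma}

\begin{proof}
Delete a ball from each of $W$ and $N$. Choose a surface of positive square in
$W$, and join its tubular neighborhood to the incoming three-sphere. The
outgoing boundary of the union is an admissible cut, both for $W$ and for $X$
\cite[Example~8.4]{OS}. Since $H^1(Y;\Z)=0$, the composition law
\cite[Theorem~3.4]{OS} for the decomposition along $Y$ has a single term.
Hence
$$\Fmix{X,\spinc}=F^+_{N,\spinc|N}\circ\Fmix{W,\spinc|W},$$
and $\Phi_{X,\spinc}$ is read off from the left-hand side.
\end{proof}

\subsection{Luttinger surgery}
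\label{subsec:Luttinger}

Let $L$ be a Lagrangian torus in a symplectic four-manifold. A neighborhood of
$L$ is symplectomorphic to a neighborhood of the zero section in
$T^*T^2=T^2\times\R^2$. The product structure gives $L$ its \emph{Lagrangian
framing}. Let $\mu$ be a meridian of $L$, and let $\lambda$ be the push-off of
a simple essential curve on $L$ in this framing. Remove a tubular neighborhood
of $L$, and glue in $T^2\times D^2$ so that $\mu+k\lambda$ bounds a disk. For
every $k\in\Z$, the result has a symplectic form which agrees with the old one
outside a neighborhood of $L$ (\cite{Luttinger}, \cite{ADK}). In particular,
the orientation chosen for $\mu$ does not matter. The operation preserves the
Euler characteristic and the signature.

\subsection{Resolutions}
\label{subsec:Resolutions}

Let $\Orb$ be a closed symplectic four-orbifold with isolated cyclic
singularities. Near each singular point it is modeled on $\C^2/\Gamma$, with
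$\Gamma\subset U(2)$ cyclic. The minimal resolution of this model replaces a
cone on a lens space by a negative-definite linear plumbing of spheres. Making
this replacement at each singular point gives a closed manifold, which we call
\emph{the resolution} of $\Orb$. It admits a symplectic form inducing the given
orientation (\cite{MW}, \cite{CFM}).

\section{Orbifolds with two symplectic forms}
\label{sec:Orbifolds}

\subsection{A flat torus bundle}

Fix $m\geq 3$, and put $n=2m$. Let $B$ be the two-sphere with cone points
$p_1,\dots,p_n$ of orders
$$(r_1,\dots,r_n)=(3,4,6,6,\dots,6,6,4,3).$$
This orbifold is hyperbolic, so $B=\Hyp/\Delta$, where
$$\Delta=\langle g_1,\dots,g_n \mid g_i^{r_i}=1,\ g_1\cdots g_n=1\rangle.$$
Each $g_i$ is a rotation through $2\pi/r_i$ about a lift of $p_i$, and all of
these rotations are in the positive sense.

Write $a=(1,0)$ and $b=(0,1)$ for the standard basis of $\Z^2$, regarded as
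column vectors. Consider the matrices
$$A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
R=\begin{pmatrix}1&1\\-1&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
The matrices $AJ$, $J$ and $R$ have traces $-1$, $0$ and $1$, and hence orders
$3$, $4$ and $6$. Put
\begin{gather*}
\rho(g_1)=AJ,\qquad \rho(g_2)=J^{-1},\qquad
\rho(g_{n-1})=J,\qquad \rho(g_n)=(AJ)^{-1},\\
\rho(g_i)=R^{(-1)^i}\quad\text{for } 3\leq i\leq n-2.
\end{gather*}
For $2\leq j\leq n-2$, let $\gamma_j=g_1\cdots g_j$. Then
\begin{equation}
\label{eq:Unipotent}
\rho(\gamma_j)=\begin{pmatrix}1&1\\0&1\end{pmatrix}\ \text{ for $j$ even},
\qquad
\rho(\gamma_j)=\begin{pmatrix}1&0\\1&1\end{pmatrix}\ \text{ for $j$ odd}.
\end{equation}
In particular $\rho(g_1)\cdots\rho(g_n)=AJ(AJ)^{-1}=1$, so $\rho$ defines a
homomorphism $\Delta\to SL_2(\Z)$.

Let $T^2=\R^2/\Z^2$, with coordinates $(x,y)$, and define
$$\Orb_0=(\Hyp\times T^2)/\Delta,\qquad g\cdot(z,u)=(gz,\rho(g)u).$$
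Since $\rho(g_i)$ has order exactly $r_i$, the singularities of $\Orb_0$ are
isolated and cyclic. They lie in the fibers over the $p_i$. If $\omega_B$ is
the hyperbolic area form, then
$$\omega_\pm=\omega_B\pm dx\wedge dy$$
descend to symplectic forms on $\Orb_0$ which induce opposite orientations. We
orient $\Orb_0$ by $\omega_+$. The origin of $T^2$ gives a section, the
\emph{zero section}.

\begin{lemma}
\label{lemma:Numbers}
The space underlying $\Orb_0$ has $\chi=4m$ and $\sigma=0$.
\end{lemma}

\begin{proof}
The fiber over each $p_i$ is a sphere, and the other fibers are tori. So
$\chi=2n$. Since $r_i=r_{n+1-i}$, there is a reflection of $B$ which induces
the automorphism $g_i\mapsto g_{n+1-i}^{-1}$ of $\Delta$. The homomorphism
$\rho$ is invariant under this automorphism. Thus the reflection lifts to a
diffeomorphism of $\Orb_0$ which preserves the orientation of the fibers, and
so reverses that of $\Orb_0$.
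\end{proof}

\subsection{Tori which are Lagrangian for both forms}
\label{subsec:Tori}

The elements $\gamma_2,\dots,\gamma_{n-2}$ are represented by disjoint simple
closed curves in $B$, for which we use the same names. They divide $B$ into
regions $P_2,\dots,P_{n-1}$, with $\gamma_j$ lying between $P_j$ and $P_{j+1}$.
The region $P_2$ is a disk containing $p_1$ and $p_2$, and $P_{n-1}$ is a disk
containing $p_{n-1}$ and $p_n$. Each remaining $P_j$ is an annulus containing
$p_j$.

Suppose that $j$ is even. By Equation~\eqref{eq:Unipotent}, the part of
$\Orb_0$ over a collar of $\gamma_j$ has coordinates $(s,t,x,y)$ with
$|s|<\epsilon$ and $\omega_B=ds\wedge dt$, subject to
$$(s,t,x,y)\sim(s,t+1,x+y,y).$$
Define the torus
$$L_j=\{s=0,\ y=\tfrac12\}.$$
It misses the zero section. On the set where $-\frac14<y<\frac34$, the function
$x'=x-ty$ is well defined modulo $1$. The coordinates $(t,x')$ and $(s,y)$
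identify this set with the product of a torus and a rectangle, and
$$\omega_\pm=d\bigl(s\mp\tfrac12y^2\bigr)\wedge dt\ \mp\ dy\wedge dx'.$$
For either sign this is the standard form on $T^*T^2$, with angles $(t,x')$
and with momenta which depend only on $(s,y)$. Therefore $L_j$ is Lagrangian
for both forms, and \emph{both Lagrangian framings equal the product framing}.
Let $\mu_j$ be a meridian of $L_j$. Let $\lambda_j$ be the $t$-circle at
$x'=0$ on a nearby torus $\{(s,y)=\text{constant}\}$.

For odd $j$, we make the same definitions with $x$ and $y$ interchanged. The
tori $L_j$ lie over disjoint curves, so they are disjoint.

\begin{defn}
Let $\Orb$ be the orbifold obtained from $\Orb_0$ by surgery along every
$L_j$, with $\mu_j+\lambda_j$ as the new meridian.
\end{defn}

By Subsection~\ref{subsec:Luttinger} and Lemma~\ref{lemma:Numbers}, we have
the following.

\begin{prop}
\label{prop:TwoForms}
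The orbifold $\Orb$ has symplectic forms $\omega_+$ and $\omega_-$ which induce
opposite orientations, and which agree with the forms on $\Orb_0$ near the
fibers over the $p_i$. Its underlying space has $\chi=4m$ and $\sigma=0$.
\end{prop}

Let $X^+$ and $X^-$ be the resolutions of $(\Orb,\omega_+)$ and
$(\Orb,\omega_-)$. They are closed symplectic manifolds.

\subsection{The fibers of order six}
\label{subsec:Six}

Fix one of the forms $\omega_\pm$, and a cone point $p_i$ of order six. Give
$T^2$ the complex structure which is invariant under $R$ and compatible with
$\pm dx\wedge dy$. Near the fiber over $p_i$, the orbifold is the quotient of
$D^2\times T^2$ by
$$(z,u)\mapsto(\zeta z,\zeta u)\qquad\text{or}\qquad
(z,u)\mapsto(\zeta z,\zeta^{-1}u),\qquad \zeta=e^{2\pi\sqrt{-1}/6}.$$
We call the fiber \emph{of type $II$} in the first case, and \emph{of type
$II^*$} in the second. These are the usual quotient models for Kodaira's fibers
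of the same names \cite[Chapter~V]{BHPV}. In each case there are three singular
points on the fiber, of orders $6$, $3$ and $2$.

In type $II$, the singularity of order $k$ is $\frac1k(1,1)$, and it is
resolved by a single sphere $S_k$ of square $-k$. The proper transform $C$ of
the fiber is a sphere which meets each $S_k$ once, transversally, and
$$C\cdot C=-\tfrac16-\tfrac13-\tfrac12=-1.$$
In type $II^*$, the singularity of order three is $\frac13(1,-1)$. It is
resolved by the plumbing of two spheres of square $-2$, which we denote by $Q$.

Since $\rho(g_3)=\rho(g_4)^{-1}$, we obtain the symmetry on which the
construction depends.

\begin{lemma}
\label{lemma:Types}
For each of the forms $\omega_+$ and $\omega_-$, one of the fibers over $p_3$
and $p_4$ is of type $II$, and the other is of type $II^*$.
\end{lemma}

\section{Gluing singular points}
\label{sec:Gluing}

Let $V$ be the compact manifold obtained from $\Orb$ by deleting small open
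cones about all the singular points. For $j=3,4$, let $\partial_j$ be the
component of $\partial V$ which belongs to the singular point of order three
over $p_j$. The links of $\frac13(1,1)$ and $\frac13(1,-1)$ are mirror images.
So, by Lemma~\ref{lemma:Types}, we may fix an orientation-reversing
diffeomorphism $\phi\colon\partial_3\to\partial_4$.

\begin{defn}
\label{def:Glue}
Let $V^\phi$ be the oriented manifold obtained from $V$ by identifying
$\partial_3$ with $\partial_4$ using $\phi$. Let $\ell$ be an embedded circle
in the interior of $V^\phi$ which meets the image of $\partial_3$ once,
transversally. Define $U$ to be the result of surgery on $V^\phi$ along $\ell$,
with either framing.
\end{defn}

The boundary of $U$ consists of the links of the remaining singular points.
Let $R^\pm\subset X^\pm$ be the union of the plumbings which resolve those
points.

\begin{theorem}
\label{thm:Glue}
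Fix a sign, and suppose that $X^\pm$ is simply connected. Then there is an
orientation-preserving diffeomorphism
$$X^\pm\cong\bigl((\pm U)\cup R^\pm\bigr)\#3\mCP.$$
\end{theorem}

The proof rests on a local observation. Let $K$ be a regular neighborhood of
the chain of spheres $S_2\cup C\cup S_3$ in a resolved fiber of type $II$. The
squares of these spheres are $-2$, $-1$ and $-3$. Thus $C$, $S_2$ and $S_3$ can
be blown down in turn, and $K$ is a punctured $\#^3\mCP$. Write
$\widehat K=K\cup B^4$, and let $\nu S_3$ be a small open tubular neighborhood
of $S_3$.

\begin{lemma}
\label{lemma:Complement}
The manifold $\widehat K-\nu S_3$ is orientation-preservingly diffeomorphic to
$Q$. Moreover, every orientation-preserving diffeomorphism of $\partial Q$
extends over $Q$.
\end{lemma}

\begin{proof}
The linear plumbing $K$ has an action of the two-torus. On $\partial K=S^3$
this action is linear, so it extends over $\widehat K$ (compare~\cite{OR}).
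The orbit space is a pentagon. Its edges correspond to invariant spheres
$S_2$, $C$, $S_3$, $D$, $D'$, in this cyclic order. The complement of an
invariant neighborhood of $S_3$ is the plumbing on the two spheres which do
not meet $S_3$, namely $D'$ and $S_2$. This plumbing is negative-definite,
because $\widehat K$ is. Its determinant is $3$, the order of the first
homology of its boundary. Since $S_2\cdot S_2=-2$, it follows that
$D'\cdot D'=-2$.

The mapping class group of the lens space $\partial Q$ has order two, and is
generated by the involution induced by complex conjugation on
$\C^2$~\cite{Bonahon}. This involution extends over the minimal resolution.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:Glue}.}
Write $X=X^\pm$. By Lemma~\ref{lemma:Types}, the plumbings in $X$ bounded by
$\partial_3$ and $\partial_4$ are, in some order, the neighborhood of a sphere
$S_3$ in a fiber of type $II$, and a copy of $Q$ in a fiber of type $II^*$.
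Choose the neighborhood $K$ to contain the former in its interior and to be
disjoint from the latter. Blowing down inside $K$ gives a simply connected
manifold $X_0$ with
$$X=X_0\#\widehat K=X_0\#3\mCP,\qquad Q\subset X_0.$$

Consider the closed manifold $Z=(\pm V^\phi)\cup R^\pm$. It is obtained from $X$
by deleting $\nu S_3$ and the interior of $Q$, and identifying the two boundary
components. Equivalently, it is assembled from the two pieces
$$X_0-\operatorname{int}Q\qquad\text{and}\qquad\widehat K-\nu S_3$$
by two gluings. One is along their boundary lens spaces. The other is the
connected sum. Perform the gluing along the lens spaces first. By
Lemma~\ref{lemma:Complement}, it gives back $X_0$. The second gluing is then a
connected sum of $X_0$ with itself at two points, so
$$Z\cong X_0\#(S^1\times S^3).$$

In particular $\pi_1(Z)\cong\Z$. The circle $\ell$ meets a closed, oriented
hypersurface of $Z$ once, so it generates this group. Homotopic circles in a
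four-manifold are isotopic, and hence $\ell$ is isotopic to
$S^1\times\{\mathrm{pt}\}$. Surgery on this circle, with either framing, turns
the summand $S^1\times S^3$ into $S^4$. Therefore $(\pm U)\cup R^\pm\cong X_0$.
\qed
\medskip

Note that $\phi$ and $\ell$ were chosen without reference to an orientation. It
is the same manifold $U$ which appears for both signs in
Theorem~\ref{thm:Glue}.

\section{The fundamental group}
\label{sec:PiOne}

We first describe generators of $\pi_1(V)$ and some relations among them. We
will not need a complete presentation.

Choose an arc $\delta$ in $B$ which misses the cone points and crosses each
$\gamma_j$ once, at $t=0$. We use it to base loops in the various regions. It
can be chosen so that the orbifold fundamental group $\Delta_j$ of $P_j$ has
the following generators:
$$\Delta_2=\langle g_1,g_2\rangle,\qquad
\Delta_{n-1}=\langle g_{n-1},g_n\rangle,\qquad
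\Delta_j=\langle\gamma_{j-1},g_j\rangle\ \text{ otherwise}.$$
Away from the cone points, the zero section lies in $V$, because it misses the
surgery tori. We base loops in $V$ along the zero section over $\delta$. Loops
in the zero section then give elements of $\pi_1(V)$, which we continue to
denote by $g_i$ and $\gamma_j$.

For $v\in\Z^2$, let $[v]_j\in\pi_1(V)$ be the corresponding loop in a fiber over
a point of $\delta\cap P_j$. These loops form an abelian subgroup $\Lambda_j$.
Finally, put $u_j=a$ for even $j$ and $u_j=b$ for odd $j$. This is the vector
fixed by $\rho(\gamma_j)$.

\begin{lemma}
\label{lemma:Relations}
The group $\pi_1(V)$ is generated by $g_1,\dots,g_n$ and
$\Lambda_2,\dots,\Lambda_{n-1}$. Moreover, the following hold.
\begin{enumerate}
\item\label{item:Base} $g_i^{r_i}=1$ for all $i$, and $g_1\cdots g_n=1$.
\item\label{item:Action} $g[v]_jg^{-1}=[\rho(g)v]_j$ for $g\in\Delta_j$ and
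$v\in\Z^2$.
\item\label{item:Shared} $[u_j]_j=[u_j]_{j+1}$ for $2\leq j\leq n-2$.
\item\label{item:Surgery} For $2\leq j\leq n-2$, the element $\gamma_j$ lies in
the subgroup generated by $\Lambda_j$ and $\Lambda_{j+1}$.
\item\label{item:Local} For $j=3,4$, there is a path $\alpha_j$ from the base
point to $\partial_j$ which carries a generator of $\pi_1(\partial_j)$ to an
element $x_j$ of the coset $\Lambda_jg_j^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the complement in $\Orb_0$ of the singular points and of the tori
$L_j$. Up to homotopy, $V$ is obtained from $M$ by attaching copies of
$T^2\times D^2$ along their boundaries. So $\pi_1(M)\to\pi_1(V)$ is onto.

Let $M_j$ be the part of $M$ over the open region $P_j$. Its universal cover is
$\widetilde P_j\times\R^2$ with a discrete set removed, where $\widetilde P_j$
is the orbifold universal cover. Thus
$$\pi_1(M_j)=\Z^2\rtimes_\rho\Delta_j.$$
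The part of $M$ over $\gamma_j$ is a bundle of open annuli over a circle, so it
is a connected, separating hypersurface. By van Kampen's theorem, $\pi_1(M)$ is
generated by the groups $\pi_1(M_j)$. This proves the first assertion, together
with~\eqref{item:Action} and the relations $g_i^{r_i}=1$. The relation
$g_1\cdots g_n=1$ already holds in the punctured zero section.

For~\eqref{item:Shared} and~\eqref{item:Surgery}, take $j$ even, and use the
coordinates of Subsection~\ref{subsec:Tori}. The odd case is the same, with $x$
and $y$ interchanged. The annulus $\{t=0,\ y=0\}$ misses $L_j$. It is a homotopy
from $[a]_j$ to $[a]_{j+1}$, and this proves~\eqref{item:Shared}.

The annulus $E=\{t=0,\ x=0\}$, with coordinates $(s,y)$, meets $L_j$ in the
single point $(0,\frac12)$. The fundamental group of the punctured annulus is
generated by the two boundary loops $[b]_j$ and $[b]_{j+1}$. Base both $\mu_j$
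and $\lambda_j$ using the segment in $E$ which runs along $s=0$ from $y=0$ to a
point just below the puncture. Then $\mu_j$ is a loop in the punctured annulus,
so it is a word in $[b]_j$ and $[b]_{j+1}$. Sliding the $t$-circle $\{x'=0\}$
along the segment gives a based homotopy from $\lambda_j$ to the loop
$\gamma_j$ in the zero section. The surgery imposes $\mu_j\lambda_j=1$, and
\eqref{item:Surgery} follows.

Lastly, the singular point of order three over $p_j$ has a lift to
$\widetilde P_j\times\R^2$ which lies over the fixed point of $g_j$. Its
stabilizer is generated by an element $(v,g_j^2)$ with $v\in\Z^2$. Projecting a
path which leads to the link of this lift proves~\eqref{item:Local}.
\end{proof}

We now specify the circle in Definition~\ref{def:Glue}. Arrange, by moving an
endpoint within $\partial_4$, that $\phi$ takes the endpoint of $\alpha_3$ to
that of $\alpha_4$. Let $\ell$ be an embedded perturbation of
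$\alpha_3\alpha_4^{-1}$. The group $\pi_1(V^\phi)$ is the HNN extension of
$\pi_1(V)$ in which $\ell$ conjugates $x_3$ to $x_4^{\pm1}$, and the surgery
kills $\ell$. Thus
\begin{equation}
\label{eq:PiOne}
\pi_1(U)=\pi_1(V)\big/\langle\!\langle\,x_3=x_4^{\,e}\,\rangle\!\rangle,
\end{equation}
where the sign $e=\pm1$ depends on $\phi$.

\begin{theorem}
\label{thm:PiOne}
The manifolds $U$, $X^+$ and $X^-$ are simply connected.
\end{theorem}

\begin{proof}
We work in $\pi_1(U)$, keeping the same names for the images of elements and
subgroups. Put $\xi=x_3=x_4^{\,e}$. Since $u_3=b$,
Lemma~\ref{lemma:Relations}\eqref{item:Shared} allows us to put
$\beta=[b]_3=[b]_4$. By parts~\eqref{item:Action} and~\eqref{item:Local} of that
lemma, there are two expressions for the conjugate of $\beta$ by $\xi$:
$$[R^{-2}b]_3=\xi\beta\xi^{-1}=[R^{2e}b]_4.$$
Now $R^2b=a-b$ and $R^{-2}b=-a$, and each of these vectors forms a basis of
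$\Z^2$ with $b$. Consequently
$$\Lambda_3=\langle\beta,\ \xi\beta\xi^{-1}\rangle=\Lambda_4.$$

Part~\eqref{item:Surgery} now shows that $\gamma_3$ lies in the abelian group
$\Lambda_3$. Therefore it commutes with $[a]_3$. On the other hand,
$\gamma_3\in\Delta_3$, so by part~\eqref{item:Action} and
Equation~\eqref{eq:Unipotent},
$$\gamma_3[a]_3\gamma_3^{-1}=[a+b]_3.$$
Hence $\beta=1$, and both $\Lambda_3$ and $\Lambda_4$ are trivial.

This triviality spreads from each region to its neighbors. Suppose that
$\Lambda_j$ is trivial and that $P_k$ is adjacent to $P_j$. By
part~\eqref{item:Shared}, we have $[u]_k=1$ for $u=a$ or $u=b$. The group
$\rho(\Delta_k)$ contains $R$ or $J$. For either choice of $u$, both $\{u,Ru\}$
and $\{u,Ju\}$ are bases of $\Z^2$. So $\Lambda_k$ is trivial, by
part~\eqref{item:Action}.

Thus all the $\Lambda_j$ are trivial, and part~\eqref{item:Surgery} gives
$\gamma_j=1$ for $2\leq j\leq n-2$. It follows that
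$g_j=\gamma_{j-1}^{-1}\gamma_j=1$ for $3\leq j\leq n-2$. It also follows that
$g_1g_2=1$ and $g_{n-1}g_n=1$. In each of these last two pairs, one element has
order dividing $3$ and the other has order dividing $4$. So all four are
trivial, and $\pi_1(U)=1$.

The manifolds $X^\pm$ are obtained from $\pm V$ by attaching simply connected
plumbings along all the boundary components. Thus $\pi_1(X^\pm)$ is a quotient
of $\pi_1(V)$ in which $x_3=x_4=1$. By Equation~\eqref{eq:PiOne}, it is a
quotient of $\pi_1(U)$.
\end{proof}

\section{Properties of the manifolds $W_m$}
\label{sec:Properties}

Choose disjoint arcs in $U$ which join its boundary components in the pattern
of a tree. Define $W_m$ by deleting neighborhoods of these arcs from $U$. Then
$Y=\partial W_m$ is a connected sum of lens spaces. The orbifold mentioned in
the introduction is obtained by coning off the components of $\partial U$.

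\subsection{Non-vanishing}

\noindent{\bf Proof of Theorem~\ref{intro:Main}.}
Deleting arcs does not change the fundamental group of a four-manifold. So
$W_m$ is simply connected, by Theorem~\ref{thm:PiOne}. The same theorem supplies
the hypothesis of Theorem~\ref{thm:Glue} for both signs. Performing the three
blow-ups inside $R^\pm$, we obtain decompositions
\begin{equation}
\label{eq:Decompose}
X^+\cong W_m\cup_Y N^+,\qquad X^-\cong(-W_m)\cup_{-Y}N^-.
\end{equation}
Here $N^\pm$ is a boundary connected sum of negative-definite plumbings, blown
up three times. The manifolds $X^\pm$ are symplectic and simply connected, which
proves the second assertion of the theorem.

The space underlying $\Orb$ is a rational homology manifold. It has $b_1=0$,
since its resolution is simply connected. By Proposition~\ref{prop:TwoForms},
it has $b_2^+=b_2^-=2m-1$. Resolving adds only negative-definite summands to the
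rational intersection form, so
$$b_2^+(X^+)=b_2^+(X^-)=2m-1.$$
Since $Y$ is a rational homology sphere and the $N^\pm$ are negative-definite,
Equation~\eqref{eq:Decompose} gives $b_2^+(W_m)=b_2^+(-W_m)=2m-1$. This
completes the first assertion.

For the third, apply Theorem~\ref{thm:Symplectic} and
Lemma~\ref{lemma:Restrict} to each of the decompositions
in Equation~\eqref{eq:Decompose}. The structures $\spinc_\pm$ are the
restrictions of the two canonical $\SpinC$ structures.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{intro:Stabilize}.}
Suppose that $W_m\#k\mCP$ has an $S^2\times S^2$ summand. Then so does the
symplectic manifold $X^+\#k\mCP$, and the other summand has $b_2^+=2m-2>0$.
Theorems~\ref{thm:Symplectic} and~\ref{thm:Vanish} now contradict each other.
For $W_m\#k\CP$, reverse the orientation and use $X^-$.
\qed

\subsection{Knot traces}

The following argument is Yasui's~\cite{Yasui}, adapted to the two embeddings
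in Equation~\eqref{eq:Decompose}. It uses three results from gauge theory.
\begin{itemize}
\item If $X$ is closed and symplectic with $b_2^+(X)>1$, then the
Seiberg--Witten invariant of its canonical $\SpinC$ structure is $\pm1$
\cite{Taubes}.
\item Suppose that $X_1$ and $X_2$ are closed, with $b_1=0$ and
$b_2^+\equiv3\pmod4$. If each has an almost complex structure with odd
Seiberg--Witten invariant, then $X_1\#X_2$ has a non-zero Bauer--Furuta
invariant \cite[Proposition~4.5]{Bauer}.
\item If a closed four-manifold with $b_2^+>1$ contains a smoothly embedded
sphere of square zero which is non-zero in rational homology, then all of its
Bauer--Furuta invariants vanish (\cite[Theorem~1.1]{Froyshov}; see
also~\cite{Yasui}).
\end{itemize}

\medskip
\noindent{\bf Proof of Theorem~\ref{intro:Handles}.}
Since $m$ is even, $b_2^+(X^\pm)=2m-1\equiv3\pmod4$. By the first two results
above, $X^+\#X^-$ has a non-zero Bauer--Furuta invariant.

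Suppose that $T\subset W_m$ is the trace of a knot $\mathcal K$ with framing
$f$, and that its generator gives a non-zero class $h\in H_2(W_m;\Z)$. The group
$H_2(W_m;\Z)\cong H^2(W_m,Y;\Z)$ is torsion-free, since $H_1(W_m,Y;\Z)=0$. As
$Y$ is a rational homology sphere, $h$ remains non-zero in $H_2(X^+;\Q)$.

By Equation~\eqref{eq:Decompose}, $T$ embeds in $X^+$ and $-T$ embeds in $X^-$.
So their boundary connected sum embeds in $X^+\#X^-$. In this boundary connected
sum, slide one two-handle over the other. The slide can be made so that the new
attaching circle is the connected sum of $\mathcal K$ with its reversed mirror
image. This knot is slice, and its framing is $f-f=0$. A slice disk and the core
of the handle form a smoothly embedded sphere of square zero. The homology class
of this sphere has component $\pm h\neq0$ in $H_2(X^+;\Q)$. This contradicts the
third result above, and proves the first assertion. The statement about PL
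spheres follows by taking a regular neighborhood.

Finally, suppose that $W_m$ has a handle decomposition with no one-handles.
Since $W_m$ is connected, there is then a single zero-handle, and the classes of
the two-handles generate $H_2(W_m;\Z)\neq0$. One of these two-handles, together
with the zero-handle, is a knot trace which carries a non-zero class. We have
just excluded this.
\qed

\begin{remark}
\label{rmk:Closed}
One might hope to answer Question~\ref{question} by capping off $W_m$ with a
single manifold $N$. Applying Theorem~\ref{thm:Vanish} to both orientations
shows that $N$ would need $b_2(N)=0$. The lens spaces in $Y$ occur in mirror
pairs, so $Y$ does bound rational homology balls. However, nothing in our
argument makes $\spinc_+$ and $\spinc_-$ extend over such a ball. The operation
of Section~\ref{sec:Gluing} removes one singular point from each of two fibers,
and we do not know an operation which removes the others while preserving the
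invariants of both orientations.
\end{remark}

\end{document}
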